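\documentclass[11pt]{article}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Singleton attractors of Young differential equations\\ with Lipschitz coefficients: a sharp stability criterion}
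\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dissipative Young differential equations driven by fractional Brownian motion with Hurst index $H>\frac12$, or by related Gaussian noises. The diffusion coefficient is only assumed to be Lipschitz continuous, so it may be nonlinear, unbounded and degenerate. We prove that the equation generates a random dynamical system. Under an explicit bound on the Lipschitz constant, its attractor is a single random point which attracts exponentially in the pullback and forward senses. For fractional Brownian motion and strictly dissipative drifts, the exponents and the leading constant of this bound are optimal. For general stationary noises with finite moments, we show that no smallness condition gives the same conclusion.
\end{abstract}

\section{Introduction}
We are concerned with the long-time behavior of the equation
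\begin{equation}\label{SDE}
dy_t=F(y_t)\,dt+g(y_t)\,dZ_t,\qquad y_0\in\R^d,
\end{equation}
where $F:\R^d\to\R^d$ and $g:\R^d\to\R^{d\times m}$ are globally Lipschitz, and the noise $Z$ is regular enough for the integral to be taken in the sense of Young \cite{young}. The main example is a fractional Brownian motion $B^H$ with $H\in(\frac12,1)$. Suppose that the unperturbed flow contracts at a rate $\lambda>0$. The question is for which $g$ all solutions of \eqref{SDE} still converge, path by path, to one stationary solution.

Random attractors for such equations were constructed in \cite{GMS} for small noise. Duc and Hong \cite[Theorem 2.3]{DH} treat $F(y)=Ay+f(y)$, coefficients $g$ with a Lipschitz derivative, and general ergodic noises. They obtain a pullback attractor under an explicit bound on the Lipschitz constant $C_g$ of $g$. They show that it is a singleton in two cases: when $g$ is affine, and when $g\in C^2_b$ with the Lipschitz constants of both $g$ and $Dg$ below a non-explicit threshold. Later work covers rough noises and more general drifts, but keeps restrictions of this kind. The singleton attractor of \cite{Duc22} for strictly dissipative drifts is obtained for small $g\in C^3_b$, and the local stability criteria of \cite{DHC} involve $g$ and three of its derivatives. We also mention \cite{DJ} for attractors via Lyapunov functions, \cite{BG1} for synchronization by additive fractional noise, and \cite{BG2} for singular SPDEs with $C^3_b$ coefficients.

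These restrictions have a common source. A pathwise estimate for the difference of two solutions contains $\|D^2g\|_\infty$ multiplied by the size of the solutions. For unbounded $g$ this size need not have any moment. Without regularity of $Dg$, even uniqueness fails for suitable driving paths \cite{davie}. For $B^H$, Matsuda and Mayorcas \cite{MM} prove uniqueness among adapted solutions when $g$ is elliptic and H\"older continuous of order greater than $\frac1{2H}$. They leave path-by-path uniqueness and the existence of a flow open.

We show that, for fractional Brownian motion, the Lipschitz constant is the only property of $g$ that has to be controlled. Let $\Sigma$ be the maximal rate at which the drift contracts volume. For a strictly dissipative drift, our criterion for a singleton attractor reads
\begin{equation}\label{intro}
\lambda>\sqrt{\tfrac12\Gamma(2H+1)}\;m^{H-\frac12}\,(\Sigma+12d\lambda)^{1-H}\,C_g .
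\end{equation}
Neither the exponents nor the constant $\sqrt{\Gamma(2H+1)/2}$ can be lowered. A criterion of the same form holds for all drifts considered in \cite{DH}. We also show that an assumption on the noise beyond those of \cite{DH} is unavoidable.

Our method estimates the derivative of the flow on average over the initial point, rather than along one trajectory. Following Carmona and Coutin \cite{CC}, we represent the noise by Ornstein--Uhlenbeck processes. These are reversible, so the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ} is available. The forward martingale is estimated for a fixed initial point and the backward one for a fixed terminal point. Passing from one to the other costs a Jacobian determinant, which contains only first derivatives of $F$ and $g$ (Lemma \ref{key}). Related links between Lyapunov exponents and volume contraction are known for white noise through entropy and Fisher information \cite{Bax,BBP}. We borrow three further ideas: the passage from moment bounds to contraction of balls \cite{Sch}, the complex interpolation used for trace inequalities in \cite{SBT}, and the derivation of path-by-path uniqueness from a H\"older flow \cite{davie,Sha}.

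Section 2 contains the assumptions, the main results and the solution estimates. We construct the random dynamical system in Subsection 3.1 and the singleton attractor in Subsection 3.2. Subsection 3.3 gives the two counterexamples, and ends with an application to the inverted pendulum.

\section{Preliminaries and main results}
We write $\|\cdot\|$ for Euclidean norms and the associated operator norms, $B_R$ for the closed ball of radius $R$ about $0$, and $[x]_{\nu,I}$ for the $\nu$-H\"older seminorm of a path on an interval $I$. For $\nu>\frac12$, the Young integral satisfies \cite[Theorem 6.8]{FV}
\begin{equation}\label{YL}
\Big\|\int_u^t h\,dx-h_u(x_t-x_u)\Big\|\le C_\nu[h]_{\nu,[u,t]}[x]_{\nu,[u,t]}(t-u)^{2\nu}.
\end{equation}
A solution of
\begin{equation}\label{YDE}
dy_t=F(y_t)\,dt+g(y_t)\,dx_t
\end{equation}
is a $\nu$-H\"older path satisfying the integral form of the equation. Solutions exist and are unique for every $\nu$-H\"older $x$ when $F$, $g$ and $Dg$ are Lipschitz \cite[Theorem 2.4]{DH}. This applies in particular to mollifications of Lipschitz coefficients.

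\medskip\noindent{\bf Assumptions}

\smallskip
$({\bf H}_1)$ $F$ is globally Lipschitz, and one of the following holds.
\begin{itemize}
\item[(a)] $F(y)=Ay+f(y)$, where $\|e^{At}\|\le C_Ae^{-\lambda_At}$ for $t\ge0$, $f$ has Lipschitz constant $C_f$, and $\lambda:=\lambda_A-C_AC_f>0$.
\item[(b)] $\langle y-y',F(y)-F(y')\rangle\le-\lambda\|y-y'\|^2$ for some $\lambda>0$. In this case we put $C_A:=1$.
\end{itemize}

$({\bf H}_2)$ $\|g(y)-g(y')\|\le C_g\|y-y'\|$ for all $y,y'$.

\smallskip
$({\bf H}_3)$ $Z=(Z^1,\dots,Z^m)$ is a continuous centered Gaussian process on $\R$ with independent components, $Z_0=0$, and
\[
\E(Z^i_t-Z^i_u)^2=\int_u^t\!\!\int_u^t\rho_i(a-b)\,da\,db,\qquad \rho_i(t)=\int_0^\infty e^{-r|t|}\mu_i(dr).
\]
Here $\mu_i$ are nonzero measures on $(0,\infty)$, and $\rho_i(t)\le C_Z(|t|^{2H_0-2}+|t|^{2H_1-2})$ for some $C_Z$ and $\frac12<H_0\le H_1<1$.

\medskip
Case (a) is the hypothesis on the drift in \cite{DH}. When $C_A=1$, it is contained in (b). Assumption $({\bf H}_3)$ covers fractional Brownian motion, for which
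\[
\rho_i(t)=H(2H-1)|t|^{2H-2},\qquad \mu_i(dr)=\frac{H(2H-1)}{\Gamma(2-2H)}\,r^{1-2H}dr .
\]
It also covers components with different Hurst indices in $(\frac12,1)$. We fix $\nu\in(\frac12,H_0)$, so that the paths of $Z$ are locally $\nu$-H\"older.

The following constants are used throughout:
\begin{align}
\Sigma&:=\operatorname*{ess\,sup}(-\dv F),\qquad
\Lambda:=\begin{cases}2\Sigma+7d\lambda&\text{in case (a)},\\ \Sigma+12d\lambda&\text{in case (b)},\end{cases}\label{Lambda}\\
\upsilon(s)&:=\sum_{i=1}^m\int\frac{\mu_i(dr)}{(s+r)^2},\qquad \kappa(s):=\max_i\int\frac{r\,\mu_i(dr)}{(s+r)^2}\qquad(s>0),\\
\sigma_Z(\Lambda)&:=\inf_{s>0}\big\{s^2\upsilon(s)+\Lambda\kappa(s)\big\}^{1/2},\qquad c_H:=\sqrt{\tfrac12\Gamma(2H+1)}.\label{sigma}
\end{align}
For a fractional Brownian component, $\int(s+r)^{-1}\mu_i(dr)=\int_0^\infty e^{-st}\rho_i(t)dt=c_H^2s^{1-2H}$. Taking $s=\Lambda/m$, respectively $s=\Lambda$, in \eqref{sigma} gives
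\begin{equation}\label{sigmafbm}
\sigma_{B^H}(\Lambda)\le c_H\,m^{H-\frac12}\Lambda^{1-H},\qquad
\sigma_Z(\Lambda)^2\le\sum_{i=1}^m c_{H^{(i)}}^2\Lambda^{2-2H^{(i)}},
\end{equation}
where the second bound is for independent fractional Brownian motions with indices $H^{(i)}$.

The next statement collects Theorems \ref{rds}, \ref{attractor}, \ref{sharp} and \ref{general}.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] Let $F,g$ be globally Lipschitz and assume $({\bf H}_3)$. For almost every path of $Z$, equation \eqref{SDE} has exactly one solution for every initial time and initial value. These solutions form a continuous random dynamical system.
\item[(ii)] Assume $({\bf H}_1)$--$({\bf H}_3)$ and
\begin{equation}\label{criterion}
\lambda>C_AC_g\,\sigma_Z(\Lambda).
\end{equation}
Then this system has a singleton attractor, which attracts tempered sets exponentially fast in the pullback and forward senses.
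\item[(iii)] For $Z=B^H$ in case (b), condition \eqref{intro} implies \eqref{criterion}. Statement (ii) becomes false, even for linear $F$ and $g\in C_b^\infty$, if the right hand side of \eqref{intro} is multiplied by any fixed number smaller than $1$.
\item[(iv)] There exist $F$, $g$ and a noise $Z$ satisfying the standing assumptions of \cite{DH}, with moments of all orders, such that $dy=F(y)dt+\eps g(y)dZ$ has no singleton pullback attractor for any $\eps>0$. Here $F$ is affine and strictly dissipative, and all derivatives of $g$ of order at least one are bounded.
\end{itemize}
\end{theorem}

\subsection{Solution estimates}
In this subsection $F$ and $g$ are any Lipschitz maps, and $L$ is a bound for their Lipschitz constants and for $\|F(0)\|$ and $\|g(0)\|$. The letters $C,c$ denote positive constants that may change from line to line. We start with standard pathwise facts.

\begin{lemma}\label{apriori}
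Let $x$ be $\nu$-H\"older on $[a,b]$.

(i) Every point $(t_0,y_{t_0})$ lies on at least one solution of \eqref{YDE} on $[a,b]$. With $C=C(L,\nu,b-a)$, every solution satisfies
\begin{gather}
1+\|y\|_\infty+[y]_\nu\le(1+\|y_{t_0}\|)\exp\{C(1+[x]_\nu^{1/\nu})\},\label{growth}\\
\|y_t-y_u-F(y_u)(t-u)-g(y_u)(x_t-x_u)\|\le C(1+[x]_\nu)[y]_\nu|t-u|^{2\nu}.\label{euler}
\end{gather}

(ii) Let $F_n\to F$ and $g_n\to g$ uniformly, with a common bound $L$, and let $[x^n-x]_\nu\to0$. If $y^n$ are corresponding solutions that are bounded at one time, then a subsequence converges uniformly to a solution of \eqref{YDE}.
\end{lemma}
\begin{proof}
Estimate \eqref{euler} follows from \eqref{YL}, and also holds with seminorms taken over a subinterval. On an interval $I\ni t_0$ of length $\tau\le1$, it gives
\[
[y]_{\nu,I}\le L(1+[x]_\nu)(1+\|y_{t_0}\|)+C(1+[x]_\nu)\tau^\nu[y]_{\nu,I}.
\]
We may assume $C\ge L\vee1$. If $C(1+[x]_\nu)\tau^\nu\le\frac12$, then $\tau^\nu[y]_{\nu,I}\le1+\|y_{t_0}\|$, so $1+\|y\|$ at most doubles on $I$. Covering $[a,b]$ by $O(1+[x]_\nu^{1/\nu})$ such intervals proves \eqref{growth}.

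In (ii), a subsequence converges uniformly by \eqref{growth} and the Arzel\`a--Ascoli theorem. The integrands $g_n(y^n)$ converge uniformly and are bounded in $\nu$-H\"older norm. Hence they converge in $\nu'$-H\"older norm for $\frac12<\nu'<\nu$, and the integrals converge by \eqref{YL}. Existence in (i) follows by applying (ii) to mollified coefficients.
\end{proof}

Suppose for the moment that each $\mu_i=\sum_ja_{ij}^2\delta_{r_{ij}}$ is a finite sum of point masses. Then we can realize $Z$ as
\begin{equation}\label{OU}
Z_t=\int_0^t\xi_u\,du,\qquad\xi^i=\sum_ja_{ij}X^{ij},\qquad dX^{ij}=-r_{ij}X^{ij}dt+\sqrt{2r_{ij}}\,dW^{ij},
\end{equation}
with independent stationary Ornstein--Uhlenbeck processes $X^{ij}$. Fix $s>0$, $\alpha\in(0,1)$ and numbers $\kappa\ge\kappa(s)$, $\upsilon\ge\upsilon(s)$. Put
\begin{equation}\label{K}
K:=\frac{\kappa}{4\alpha(1-\alpha)}.
\end{equation}
All our results on Gaussian noise rest on the next lemma.

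\begin{lemma}\label{key}
For each $T>0$ there is a random variable $\Theta_T$ with the following properties.

(i) For $\ell\ge0$ we have $\bP(\Theta_T>\ell)\le C\exp\{-c\ell(1+T)^{-H_1}\}$, where $C,c$ depend only on $s,\alpha,\kappa,\upsilon,m,C_Z,H_0,H_1$.

(ii) Let $b_0,b$ be smooth on an open subset $\cO$ of a Euclidean space. Suppose that $\dot z=b_0(z)+b(z)\xi_t$ generates a flow $\Phi_t$ of diffeomorphisms of $\cO$, and put $\cJ_t=\det D\Phi_t$. Let $k:\cO\to\R^m$ be bounded and locally Lipschitz, and let $w_0,w_1\ge0$ be integrable. Then
\begin{multline}\label{keyest}
\E\,e^{-\Theta_T}\int_\cO w_0(z)^{1-\alpha}\big[w_1(\Phi_Tz)\cJ_T(z)\big]^\alpha\exp\Big\{\int_0^Tk(\Phi_tz)\cdot\xi_t\,dt\Big\}dz\\
\le\|w_0\|_{L^1}^{1-\alpha}\|w_1\|_{L^1}^\alpha\exp\Big\{\Big(K\|k\|_\infty^2+\frac{s^2\upsilon}{4K}\Big)T\Big\}.
\end{multline}
\end{lemma}
\begin{proof}
{\bf Step 1.} Define
\[
\eta^i:=\sum_j\frac{a_{ij}X^{ij}}{s+r_{ij}},\qquad M_t:=\eta_t-\eta_0+\int_0^t(\xi_u-s\eta_u)\,du .
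\]
By \eqref{OU}, $M^i_t=\sum_ja_{ij}\sqrt{2r_{ij}}(s+r_{ij})^{-1}(W_t^{ij}-W_0^{ij})$. Thus the $M^i$ are independent Brownian motions in the filtration of $X$, with $d\langle M^i\rangle_t\le2\kappa\,dt$. Also $\E\|\eta_t\|^2\le\upsilon$.

The reversed process $\bar X_t=X_{T-t}$, $t\in[0,T]$, has the same law as $X$. Define $\bar\xi,\bar\eta,\bar M$ from $\bar X$ by the same formulas. If $h$ is any Lipschitz path and $\bar h_t=h_{T-t}$, then $\int_0^T\bar h\cdot d\bar\eta=-\int_0^Th\cdot d\eta$ as Riemann--Stieltjes integrals. Therefore, pathwise,
\begin{equation}\label{LZ}
\int_0^Th\cdot dM+\int_0^T\bar h\cdot d\bar M=2\int_0^Th\cdot(\xi-s\eta)\,dt.
\end{equation}

{\bf Step 2.} Using It\^o integrals in the filtrations of $X$ and $\bar X$, set
\[
\Theta_T:=\frac{s^2}{4K}\int_0^T\big(\|\eta_t\|^2-\E\|\eta_t\|^2\big)dt+\frac s{4K}\Big(\int_0^T\eta\cdot dM+\int_0^T\bar\eta\cdot d\bar M\Big).
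\]
This is an $L^2$ limit of centered quadratic forms in the Gaussian process $X$, so it lies in the second Wiener chaos. Each It\^o integral has variance at most $2\kappa\upsilon T$. The covariance function of $\eta^i$ lies between $0$ and $\min\{\upsilon,s^{-2}\rho_i\}$. Hence the first integral has variance at most
\[
2\upsilon s^{-2}\sum_i\int_0^T\!\!\int_0^T\rho_i(t-u)\,dt\,du\le C(1+T)^{2H_1}.
\]
Every element $\Theta$ of the second chaos satisfies $\bP(|\Theta|>\ell)\le C\exp(-c\ell/\|\Theta\|_{L^2})$ with absolute constants \cite[Theorem 6.7]{Janson}. This proves (i).

{\bf Step 3.} Put $\beta=s/(2K)$, and let $\bar\Phi$ be the flow of $\dot z=-b_0(z)-b(z)\bar\xi_t$. For $z,z'\in\cO$, put $h_t=k(\Phi_tz)$, $\bar h_t=k(\bar\Phi_tz')$ and
\begin{align*}
\cE(z)&:=\exp\Big\{\frac1{2(1-\alpha)}\int_0^T(h-\beta\eta)\cdot dM-\frac\kappa{4(1-\alpha)^2}\int_0^T\|h-\beta\eta\|^2dt\Big\},\\
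\bar\cE(z')&:=\exp\Big\{\frac1{2\alpha}\int_0^T(\bar h-\beta\bar\eta)\cdot d\bar M-\frac\kappa{4\alpha^2}\int_0^T\|\bar h-\beta\bar\eta\|^2dt\Big\}.
\end{align*}
The integrals of $h$ and $\bar h$ are Riemann--Stieltjes integrals, and those of $\eta$ and $\bar\eta$ do not depend on $z,z'$. So, outside one null set, $\cE$ and $\bar\cE$ are defined for all $z,z'$.

For deterministic $z$ and $z'$, the path $h$ is adapted to $X$ and the path $\bar h$ is adapted to $\bar X$. Their integrals then agree with the It\^o integrals, and comparison with the stochastic exponentials gives
\begin{equation}\label{super}
\E\,\cE(z)\le1,\qquad\E\,\bar\cE(z')\le1.
\end{equation}
On the other hand, if $z'=\Phi_Tz$, then $\bar h_t=h_{T-t}$. By \eqref{LZ}, \eqref{K} and $2K\beta=s$,
\begin{align*}
&(1-\alpha)\log\cE(z)+\alpha\log\bar\cE(\Phi_Tz)\\
&\quad=\int_0^T\big(h\cdot(\xi-s\eta)-K\|h-\beta\eta\|^2\big)dt-\frac\beta2\Big(\int_0^T\eta\cdot dM+\int_0^T\bar\eta\cdot d\bar M\Big)\\
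&\quad=\int_0^Th\cdot\xi\,dt-K\int_0^T\|h\|^2dt-\frac{s^2}{4K}\,T\,\E\|\eta_0\|^2-\Theta_T .
\end{align*}
Hence the left side of \eqref{keyest} is at most the exponential factor on its right side, multiplied by
\[
\E\int_\cO\big[w_0(z)\cE(z)\big]^{1-\alpha}\big[w_1(\Phi_Tz)\bar\cE(\Phi_Tz)\cJ_T(z)\big]^\alpha dz .
\]
Apply H\"older's inequality, and change variables to $z'=\Phi_Tz$ in the second factor. This bounds the last expression by
\[
\Big(\int_\cO w_0(z)\,\E\,\cE(z)\,dz\Big)^{1-\alpha}\Big(\int_\cO w_1(z')\,\E\,\bar\cE(z')\,dz'\Big)^\alpha,
\]
and \eqref{super} completes the proof.
\end{proof}

We return to a general noise satisfying $({\bf H}_3)$. Let $N$ be a norm on $\R^d$ that is smooth away from $0$. Let $\lambda\in\R$, $G>0$ and $\Sigma$ be numbers such that, for almost every $y$, all $v\neq0$ and all $e\in\R^m$,
\begin{equation}\label{structure}
DN(v)DF(y)v\le-\lambda N(v),\qquad N\big(Dg(y)[v]e\big)\le G\,N(v)\|e\|,\qquad\dv F(y)\ge-\Sigma .
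\end{equation}
These inequalities are preserved when $F$ and $g$ are mollified. We consider two settings:
\begin{equation}\label{settings}
\text{(a) }\ (\bar d,\bar\Sigma):=(2d,\,2\Sigma);\qquad\text{(b) }\ N=\|\cdot\|\ \text{ and }\ (\bar d,\bar\Sigma):=(3d,\,\Sigma+2d\lambda).
\end{equation}
Fix $s>0$, $\alpha\in(0,1)$ and $q>d$. Take $\kappa=\kappa(s)$, $\upsilon=\upsilon(s)$ and $K$ from \eqref{K}, write $\lambda^-=\max\{-\lambda,0\}$, and put
\begin{equation}\label{gamma}
\gamma:=-q\lambda+\alpha(\bar\Sigma+2\bar d\lambda^-)+K(q+3\alpha\bar d)^2G^2+\frac{s^2\upsilon}{4K}.
\end{equation}
We say that $(F,g)$ has property (U) if, almost surely, the solution of \eqref{SDE} is unique for all initial values. We then write $\phi_T$ for the solution map from time $0$ to time $T$, and
\[
\cH_{T,R}:=\sup_{y\ne y'\in B_R}\frac{\|\phi_T(y)-\phi_T(y')\|}{\|y-y'\|^{1-d/q}} .
\]
Theorem \ref{rds} will show that (U) always holds.

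\begin{proposition}\label{holder}
Assume $({\bf H}_3)$, \eqref{structure} and (U). For each $\delta>0$ there are $C,c,R_0$ such that, for all $T>0$, $R\ge R_0$ and $\ell\ge0$,
\begin{equation}\label{tail}
\bP\Big(\cH_{T,R}^q>CR^{\bar d}e^{(\gamma+\delta)T+2\ell}\Big)\le C\exp\{-c\ell(1+T)^{-H_1}\}.
\end{equation}
The constants depend on $F,g$ only through $N,\lambda,G,\Sigma,L$. The constant $c$ does not depend on $q$.
\end{proposition}
\begin{proof}
In Steps 1 and 2 we assume that $F,g$ are smooth and that the noise has the form \eqref{OU}. As in Lemma \ref{key}, $\kappa$ and $\upsilon$ need only be upper bounds in these steps.

{\bf Step 1: the linearized equation.} Consider the system
\begin{equation}\label{lift}
\dot y=F(y)+g(y)\xi_t,\qquad\dot v=B(y)v+Dg(y)[v]\xi_t
\end{equation}
on $\cO=\R^d\times(E\setminus\{0\})$, which has real dimension $\bar d$. In setting (a) we take $E=\R^d$ and $B=DF$. In setting (b) we take $E=\mathbb C^d$ with its Euclidean norm $N$. We split $DF=Q+S$ into its antisymmetric and symmetric parts, and let $B$ be one of the matrices
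\[
B^\zeta:=Q-\lambda I+\zeta(S+\lambda I),\qquad\zeta\in i\R.
\]
For these $\zeta$, the matrix $B^\zeta+\lambda I$ is skew-Hermitian. In both settings, therefore,
\[
DN(v)B(y)v\le-\lambda N(v),\qquad\dv F(y)+\operatorname{tr}_\R B(y)\ge-\bar\Sigma .
\]
The map $v\mapsto Dg(y)[v]e$ has eigenvalues of modulus at most $G\|e\|$. So the noise field of \eqref{lift} in direction $e$ has divergence at most $\bar dG\|e\|$ in absolute value.

For $z=(y,v)$ and $R\ge1$, put $\langle z\rangle=(R^2+N(y)^2+N(v)^2)^{1/2}$. Let $z_t=(y_t,v_t)$ solve \eqref{lift} with $z_0=z$, let $\cJ_t$ be the Jacobian of this flow, and put
\[
\Psi_t:=q\log N(v_t)-\alpha\log\cJ_t+2\alpha\bar d\log\langle z_t\rangle .
\]
Integrating \eqref{structure} along $[0,y]$ gives $DN(y)F(y)\le-\lambda N(y)+C$ and $N(g(y)e)\le(GN(y)+C)\|e\|$. We also have $|DN(v)w|\le N(w)$. By Liouville's formula, it follows that $\dot\Psi_t=k_0(z_t)+k(z_t)\cdot\xi_t$, where
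\[
k_0\le-q\lambda+\alpha\bar\Sigma+2\alpha\bar d\lambda^-+\frac CR,\qquad\|k\|\le(q+\alpha\bar d+2\alpha\bar d)G+\frac CR .
\]
The function $k$ is locally Lipschitz on $\cO$, because $N^2$ has a Lipschitz gradient. By the definition of $\Psi$,
\[
N(v_T)^q=N(v)^q\langle z\rangle^{2\alpha\bar d}\,\big[\langle z_T\rangle^{-2\bar d}\cJ_T\big]^\alpha e^{\Psi_T-\Psi_0}.
\]
Apply Lemma \ref{key} with $w_0$ the indicator of $\{\|y\|\le R,\|v\|\le1\}$ and $w_1=\langle z\rangle^{-2\bar d}$. We have $\|w_0\|_{L^1}=CR^d$ and $\|w_1\|_{L^1}=CR^{-\bar d}$, and $\langle z\rangle\le CR$ on the support of $w_0$. For $R\ge R_0$ the terms $C/R$ contribute at most $\delta$ to the exponent. Since $(1-\alpha)d+\alpha\bar d\le\bar d$, we obtain
\begin{equation}\label{moment0}
\E\,e^{-\Theta_T}\int_{B_R}\int_{\|v\|\le1}N(v_T)^q\,dv\,dy\le CR^{\bar d}e^{(\gamma+\delta)T}.
\end{equation}

{\bf Step 2: the derivative of the flow.} In setting (a), $v_T=D\phi_T(y)v$. In setting (b), denote by $v_T^\zeta$ the solution with $B=B^\zeta$, now for any $\zeta\in\mathbb C$. It is an entire function of $\zeta$, and $v_T^1=D\phi_T(y)v$. Since $S+\lambda I\le0$,
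\[
\|v_T^\zeta\|\le\|v\|\exp\Big(-\lambda T+G\int_0^T\|\xi_t\|dt\Big)\qquad\text{for }\operatorname{Re}\zeta\ge0.
\]
The Poisson formula for bounded holomorphic functions on this half-plane, together with Jensen's inequality, gives
\[
\|D\phi_T(y)v\|^q\le\int_\R\|v_T^{i\tau}\|^q\,\frac{d\tau}{\pi(1+\tau^2)} .
\]
Neither $\Theta_T$ nor the constants in \eqref{moment0} depend on $\tau$. So in both settings \eqref{moment0} holds with $D\phi_T(y)v$ in place of $v_T$.

The integral over $v$ dominates a constant multiple of $\|D\phi_T(y)\|^q$. Morrey's inequality gives $\cH_{T,R}^q\le C\int_{B_R}\|D\phi_T\|^qdy$, where $C$ is independent of $R$ by scaling. Hence
\[
\E\,e^{-\Theta_T}\cH_{T,R}^q\le CR^{\bar d}e^{(\gamma+\delta)T}.
\]
Markov's inequality and Lemma \ref{key}(i) now prove \eqref{tail}.

{\bf Step 3: approximation.} Let $F,g$ be smooth and let $Z$ be general. Let $\mu_i^n$ be the image of $\mu_i|_{(0,n]}$ under $r\mapsto2^{-n}\lceil2^nr\rceil$. This is a finite sum of point masses. The associated quantities satisfy $\rho_i^n\le\rho_i$ and $\upsilon^n(s)\le\upsilon(s)$. By dominated convergence, $\rho_i^n\to\rho_i$ away from $0$ and $\kappa^n(s)\to\kappa(s)$. After multiplying the measures by factors in $(0,1]$ that tend to $1$, we also have $\kappa^n(s)\le\kappa(s)$. Thus \eqref{tail} holds for the corresponding processes $Z^n$, with constants independent of $n$.

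The covariances converge, and $\E\|Z_t^n-Z_u^n\|^2\le C|t-u|^{2H_0}$ on $[0,T]$. By Kolmogorov's criterion, $Z^n\to Z$ in law in the separable $\nu$-H\"older space on $[0,T]$. By Skorokhod's representation we may assume that the convergence is almost sure. Lemma \ref{apriori}(ii) and uniqueness give $\phi_T^n\to\phi_T$ pointwise, so $\cH_{T,R}\le\liminf_n\cH^n_{T,R}$. By Fatou's lemma, \eqref{tail} passes to the limit.

Finally, let $F,g$ be Lipschitz with property (U). The same argument applies to their mollifications, with $Z$ fixed.
\end{proof}

\begin{corollary}\label{local}
Assume $({\bf H}_3)$ and (U), and let $\eps\in(0,1)$ and $T_0>0$. There is a constant $C$, depending on $F,g$ only through $L$, with the following property. For each $T\le T_0$ and $R\ge1$, with probability at least $1-CR^{-2}$,
\begin{equation}\label{localest}
\|\phi_T(y)-\phi_T(y')\|\le R^\eps\|y-y'\|^{1-\eps}\qquad\text{for all }y,y'\in B_R\text{ with }\|y-y'\|\le1 .
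\end{equation}
\end{corollary}
\begin{proof}
Use setting (a) with $N=\|\cdot\|$, $\lambda=-L$, $G=L$, $\Sigma=dL$, $s=\delta=1$ and $\alpha=\frac12$. Choose $q$ so large that $q\eps>4d$ and $cq\eps(1+T_0)^{-H_1}\ge8$. Take $\ell=\frac14q\eps\log R$ in \eqref{tail}. For large $R$ this gives $\bP(\cH_{T,R}>R^\eps)\le CR^{-2}$. Bounded values of $R$ are covered by enlarging $C$.
\end{proof}

\section{Random attractors}

\subsection{Generation of random dynamical systems}
Let $\Omega$ be the closure of the smooth paths $x:\R\to\R^m$ with $x_0=0$ in the local $\nu$-H\"older topology. We equip it with the law $\bP$ of $Z$ and the measure preserving shifts $(\theta_tx)_u=x_{t+u}-x_t$. A continuous random dynamical system \cite{arnold} is a measurable family of maps $\varphi(t,x):\R^d\to\R^d$, continuous in time and space, with $\varphi(0,x)=\mathrm{id}$ and
\[
\varphi(t+u,x)=\varphi(t,\theta_ux)\circ\varphi(u,x),\qquad t,u\in\R.
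\]

\begin{theorem}\label{rds}
Let $F,g$ be globally Lipschitz and assume $({\bf H}_3)$. There is a $\theta$-invariant Borel set $\Omega_0$ of full measure such that, for $x\in\Omega_0$, every point of $\R\times\R^d$ lies on exactly one solution of \eqref{YDE}. The solution maps define a continuous random dynamical system $\varphi$ over $\Omega_0$.
\end{theorem}
\begin{proof}
{\bf Step 1.} Choose $\eps>0$ with $2\nu(1-\eps)>1+\eps$. Fix rationals $a<b$, and put $t_k=a+k2^{-n}(b-a)$ for $0\le k\le2^n$. Let $F_n,g_n$ be mollifications within uniform distance $2^{-n}$ of $F,g$. They have property (U), and we write $\phi^n_{u,t}$ for their flow. Apply Corollary \ref{local} with $R=2^n$. By the stationarity of the increments and the Borel--Cantelli lemma, almost surely all the maps $\phi^n_{t_k,b}$ satisfy \eqref{localest} once $n$ is large. Fix such a path $x$.

Let $y,y'$ be solutions on $[t_*,b]$ with $y_{t_*}=y'_{t_*}$, where $a\le t_*<b$. Let $t_j$ be the first grid point in $[t_*,b]$. By Lemma \ref{apriori}(i), there is a constant $C$ independent of $n$ such that
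\[
\|y_{t_j}-y'_{t_j}\|\le C2^{-2\nu n},\qquad\|y_{t_{k+1}}-\phi^n_{t_k,t_{k+1}}(y_{t_k})\|\le C2^{-2\nu n}\quad(k\ge j).
\]
All the points involved stay in a bounded set. For large $n$, therefore,
\[
\|y_b-\phi^n_{t_j,b}(y_{t_j})\|\le\sum_{k=j}^{2^n-1}\big\|\phi^n_{t_{k+1},b}(y_{t_{k+1}})-\phi^n_{t_{k+1},b}\big(\phi^n_{t_k,t_{k+1}}(y_{t_k})\big)\big\|\le C2^{n(1+\eps-2\nu(1-\eps))}.
\]
The right side tends to zero, and the same holds for $y'$. Moreover, $\phi^n_{t_j,b}(y_{t_j})-\phi^n_{t_j,b}(y'_{t_j})\to0$ by \eqref{localest}. Hence $y_b=y_b'$.

Letting $a,b$ run over the rationals, we get almost sure forward uniqueness for all initial times and values. Backward uniqueness follows by applying this to $-F$, $g$ and the process $Z_{-t}$, which has the same law as $Z$.

{\bf Step 2.} Let $\Omega_0$ be the set of all paths for which uniqueness holds in both directions. It is $\theta$-invariant. A path lies outside $\Omega_0$ if and only if, for some $n$, there are two solutions on $[-n,n]$ that are bounded by $n$, meet each other, and have uniform distance at least $1/n$. For each $n$ this condition is closed, by Lemma \ref{apriori}(ii). So $\Omega_0$ is Borel, and it has full measure by Step 1. On $\Omega_0$, uniqueness gives the cocycle property, and Lemma \ref{apriori}(ii) gives joint continuity in $(t,x,y_0)$.
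\end{proof}

The set $\Omega_0$ depends on $F$ and $g$, as the examples in \cite{davie} lead one to expect.

\subsection{Existence of singleton attractors}
A random variable $a$ is \emph{tempered} if $\log(1+\|a(\theta_tx)\|)=o(|t|)$ almost surely as $t\to\pm\infty$. A random set is tempered if it lies in a ball of tempered radius. A tempered random point $a$ is a \emph{singleton pullback attractor} if $\varphi(t,x)a(x)=a(\theta_tx)$ and, for every tempered set $\mathcal D$, the sets $\varphi(t,\theta_{-t}x)\mathcal D(\theta_{-t}x)$ converge to $\{a(x)\}$ almost surely. It is a \emph{forward attractor} if the Hausdorff distance between $\varphi(t,x)\mathcal D(x)$ and $\{a(\theta_tx)\}$ tends to zero almost surely.

\begin{theorem}\label{attractor}
Assume $({\bf H}_1)$--$({\bf H}_3)$ and \eqref{criterion}. There are $\delta_0>0$ and a tempered random point $a$, with $\varphi(t,x)a(x)=a(\theta_tx)$ on an invariant set of full measure, such that almost surely, for all large $t$,
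\begin{equation}\label{attraction}
\sup_{\|y\|\le e^{\delta_0t}}\Big(\|\varphi(t,\theta_{-t}x)y-a(x)\|+\|\varphi(t,x)y-a(\theta_tx)\|\Big)\le e^{-\delta_0t}.
\end{equation}
In particular, $\{a\}$ is both a pullback and a forward attractor.
\end{theorem}
\begin{proof}
{\bf Step 1: choice of the parameters.} In case (b), \eqref{structure} holds with $N=\|\cdot\|$ and any $G>C_g$. In case (a), Lemma \ref{norm} gives \eqref{structure} with a rate arbitrarily close to $\lambda$ from below and with $G$ arbitrarily close to $C_AC_g$. The inequality \eqref{criterion} is strict and $\sigma_Z$ is nondecreasing. So, after decreasing $\lambda$ slightly, we may assume that \eqref{structure} holds with $\lambda>0$, and that for some $s>0$
\begin{equation}\label{choice}
s^2\upsilon(s)+\Lambda\kappa(s)<\lambda^2/G^2 .
\end{equation}
We use the setting in \eqref{settings} that matches the case in $({\bf H}_1)$. In both cases,
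\[
\Lambda=\Lambda_0+d\lambda,\qquad\text{where }\Lambda_0:=\bar\Sigma+3\bar d\lambda .
\]
By \eqref{structure}, the eigenvalues of $DF(y)$ have real parts at most $-\lambda$. Hence $\bar\Sigma\ge\Sigma\ge d\lambda$. Define $\alpha$ and $q$ by
\[
\alpha:=\frac{d\lambda}\Lambda,\qquad q+3\alpha\bar d:=\frac\lambda{2KG^2}.
\]
Then $4K\alpha\Lambda_0=\kappa\Lambda_0/(1-\alpha)=\kappa\Lambda$, and \eqref{gamma} becomes
\[
\gamma=-\frac{\lambda^2}{4KG^2}+\alpha\Lambda_0+\frac{s^2\upsilon}{4K}=\frac1{4K}\Big(s^2\upsilon+\kappa\Lambda-\frac{\lambda^2}{G^2}\Big)<0
\]
by \eqref{choice}. In particular $\lambda^2/(4KG^2)>\alpha\Lambda_0$, so that
\[
q>\frac\alpha\lambda(2\Lambda_0-3\bar d\lambda)=\frac\alpha\lambda(\Lambda_0+\bar\Sigma)\ge\frac{\alpha\Lambda}\lambda=d .
\]

Thus Proposition \ref{holder} applies, property (U) being given by Theorem \ref{rds}. Choose $\delta>0$ with $\gamma+(\bar d+3+2q)\delta<0$, and take $R=e^{\delta T}$ and $\ell=\delta T$. Since $\diam\phi_T(B_R)\le2R\,\cH_{T,R}$, we obtain for large $T$
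\begin{equation}\label{contraction}
\bP\Big(\diam\varphi(T,x)B_{e^{\delta T}}>e^{-\delta T}\Big)\le C\exp(-cT^{1-H_1}).
\end{equation}

{\bf Step 2: the pullback limit.} Let $V_k:=C(1+[x]_{\nu,[k,k+1]}^{1/\nu})$ be the exponent in \eqref{growth}. These variables are identically distributed and have moments of all orders. Consider the events
\[
E_n:=\big\{\diam\varphi(n,\theta_{-n}x)B_{e^{\delta n}}\le e^{-\delta n}\big\}\cap\{V_{-n-1}\le\delta n/2\}.
\]
Let $n_0\ge1$ be the least integer such that $E_n$ holds for all $n\ge n_0$. By \eqref{contraction}, $\bP(n_0\ge k)$ decays faster than any power of $k$.

Put $a_n=\varphi(n,\theta_{-n}x)0$. Let $n\ge n_0$, $t\in[n,n+1]$ and $1+\|y\|\le e^{\delta n/2}$. By \eqref{growth}, $\varphi(t-n,\theta_{-t}x)y\in B_{e^{\delta n}}$. Hence
\[
\|\varphi(t,\theta_{-t}x)y-a_n\|\le e^{-\delta n}.
\]
In particular $\|a_{n+1}-a_n\|\le e^{-\delta n}$. So $a_n$ converges to a limit $a(x)$, and $\|a_n-a(x)\|\le Ce^{-\delta n}$. The first term in \eqref{attraction} is therefore $O(e^{-\delta t})$ for $\delta_0=\delta/3$.

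The identity $\varphi(t+u,\theta_{-t}x)=\varphi(u,x)\circ\varphi(t,\theta_{-t}x)$ shows that the set on which $\lim_{t\to\infty}\varphi(t,\theta_{-t}x)0$ exists is invariant. It also shows that $a(\theta_ux)=\varphi(u,x)a(x)$ on this set. Next,
\[
\log(1+\|a\|)\le C+\sum_{k=1}^{n_0}V_{-k},
\]
and the right side is integrable by the Cauchy--Schwarz inequality. By \eqref{growth}, the variable $\sup_{0\le t\le1}\log(1+\|a(\theta_tx)\|)$ is integrable as well. The Borel--Cantelli lemma shows that $a$ is tempered.

{\bf Step 3: forward attraction.} Put $R_n=\lceil e^{\delta n}\rceil$. By \eqref{contraction}, almost surely for large $n$, the set $\mathcal K_n=\varphi(n,x)B_{e^{\delta n}}$ has diameter at most $e^{-\delta n}$ and contains $a(\theta_nx)$. Its points therefore have norm $e^{o(n)}$.

Apply Corollary \ref{local} with $\eps=\frac14$ and $R=R_n$ to the maps $\varphi(j/R_n,\theta_nx)$, $1\le j\le R_n$. By the Borel--Cantelli lemma, for large $n$ all these maps send $\mathcal K_n$ to sets of diameter at most $R_n^{1/4}e^{-3\delta n/4}\le2e^{-\delta n/2}$. Between consecutive times $j/R_n$, a solution starting in $\mathcal K_n$ moves by at most $e^{o(n)}R_n^{-\nu}$, by \eqref{growth} and $V_n=o(n)$. As $\nu>\frac12$, the second term in \eqref{attraction} is $O(e^{-\delta t/2})$. This proves \eqref{attraction} with $\delta_0=\delta/3$.
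\end{proof}

\begin{remark}
In case (a) we have $d\lambda\le\Sigma\le d(\|A\|+C_f)$, so $\Lambda\le9d(\|A\|+C_f)$. For $Z=B^H$, it therefore suffices that
\[
\lambda_A-C_AC_f>3\,C_AC_g\,m^{H-\frac12}\big[d(\|A\|+C_f)\big]^{1-H}.
\]
The criterion of \cite[Theorem 2.3]{DH} contains the factor $(1+\|A\|)e^{\lambda_A+2(\|A\|+C_f)}$ instead, and for nonlinear $g$ it yields only the existence of an attractor. It has no explicit dependence on $d$ and allows more general noises, so it is not a special case of \eqref{criterion}.
\end{remark}

\subsection{Optimality of the criterion}
Both counterexamples use the following obstruction.

\begin{lemma}\label{obstruction}
Consider a system with smooth Lipschitz coefficients in the variables $y=(u,z)$, where $z\in\R$. Suppose that the equation for $u$ does not involve $z$ and has a tempered stationary solution $u^*$, and that
\[
dz_t=-\lambda z_t\,dt+\tanh(z_t)\,h(u_t)\cdot dx_t .
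\]
Put $Y_T=\int_{-T}^0h(u_t^*)\cdot dx_t$. If $\liminf_{T\to\infty}Y_T/T>\lambda'$ almost surely for a constant $\lambda'>\lambda$, then there is no singleton pullback attractor.
\end{lemma}
\begin{proof}
Choose $\bar z>0$ such that $\lambda z\coth z\le\lambda'$ on $(0,\bar z]$. The solution that starts at time $-T$ from $(u^*_{-T},0)$ has $z\equiv0$. The solution that starts from $(u^*_{-T},\bar z)$ has $z>0$, and by the chain rule
\[
d\log\sinh z_t=-\lambda z_t\coth z_t\,dt+h(u_t^*)\cdot dx_t .
\]
Let $-\tau$ be the last time in $[-T,0]$ at which $z\ge\bar z$. Then
\[
\log\sinh z_0\ge\log\sinh\bar z+Y_\tau-\lambda'\tau\ge\log\sinh\bar z+\inf_{t\ge0}(Y_t-\lambda't).
\]
The right side is finite and does not depend on $T$. So these two tempered initial conditions do not have the same pullback limit.
\end{proof}

Let $\mathcal N$ be a standard Gaussian vector in $\R^m$, and put $\omega_m:=m^{-1/2}\E\|\mathcal N\|$. Then $\sqrt{2/\pi}\le\omega_m\le1$, and $\omega_m\to1$ as $m\to\infty$.

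\begin{theorem}\label{sharp}
Let $Z=B^H$ in $\R^m$, and let $d>m$, $\lambda>0$ and $\Sigma\ge d\lambda$. Suppose that $C_*$ satisfies
\begin{equation}\label{reverse}
\lambda<\omega_m\,c_H\,m^{H-\frac12}\big(\Sigma-(d-m)\lambda\big)^{1-H}C_* .
\end{equation}
Then there are a diagonal matrix $A\le-\lambda I$ with $\operatorname{tr}A=-\Sigma$, and a coefficient $g\in C_b^\infty$ with $C_g\le C_*$, such that $dy=Ay\,dt+g(y)dB^H$ has no singleton pullback attractor.
\end{theorem}
\begin{proof}
Put $r=(\Sigma-(d-m)\lambda)/m\ge\lambda$. For $\sigma>0$ and $u\in\R^m$, put $U(u)=(\sigma+\|u\|^2)^{1/2}$. Consider
\[
du=-ru\,dt+\sigma\,dB^H,\qquad dz=-\lambda z\,dt+\eps\tanh(z)\,\nabla U(u)\cdot dB^H,
\]
together with $d-m-1$ uncoupled equations $\dot z'=-\lambda z'$. Since $\|\nabla U\|\le1$ and $\|D^2U\|\le\sigma^{-1/2}$, we have $C_g\le\eps(1+\sigma^{-1})^{1/2}$.

The first equation has the stationary solution $u^*=\sigma\bar u$, where $\bar u_t=\int_{-\infty}^te^{-r(t-\tau)}dB^H_\tau$. This Gaussian process is ergodic \cite{CKM}. It satisfies $\bar u_t=o(|t|)$, because its supremum on $[0,1]$ is integrable. Its components are independent, with variance
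\[
r^{-1}\int_0^\infty e^{-rt}\rho_1(t)\,dt=c_H^2r^{-2H}.
\]
Substituting $\sigma\,dB^H=du^*+ru^*dt$ into the definition of $Y_T$ gives
\[
Y_T=\frac\eps\sigma\Big(U(u_0^*)-U(u^*_{-T})+r\int_{-T}^0\nabla U(u^*_t)\cdot u^*_t\,dt\Big).
\]
By the ergodic theorem, almost surely
\[
\lim_{T\to\infty}\frac{Y_T}T=\eps r\,\E\frac{\|\bar u_0\|^2}{(\sigma^{-1}+\|\bar u_0\|^2)^{1/2}} .
\]
As $\sigma\to\infty$, this tends to $\eps r\,\E\|\bar u_0\|=\eps\,\omega_mc_Hm^{H-\frac12}(mr)^{1-H}$. By \eqref{reverse}, we can take $\eps<C_*$ close to $C_*$, and then $\sigma$ large, so that $C_g\le C_*$ and the limit exceeds $\lambda$. Lemma \ref{obstruction} applies.
\end{proof}

\begin{remark}
The thresholds for $C_g$ in \eqref{reverse} and \eqref{intro} have the ratio
\[
\frac1{\omega_m}\Big(\frac{\Sigma+12d\lambda}{\Sigma-(d-m)\lambda}\Big)^{1-H}.
\]
This is less than $5$ for all $H$ and all $d>m$ as soon as $\Sigma\ge2d\lambda$. It tends to $1$ when $m\to\infty$ and $\Sigma/(d\lambda)\to\infty$, which proves Theorem \ref{main}(iii). We do not determine the exact threshold for fixed $m$ and $\Sigma/(d\lambda)$, nor the best dependence on $C_A$.
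\end{remark}

Finally, we show that the conclusion of Theorem \ref{attractor} fails under moment and ergodicity assumptions alone.

\begin{theorem}\label{general}
There is a stationary ergodic process $x$ in $\R^4$ with locally Lipschitz paths, whose $p$-variation on $[-1,1]$ has moments of all orders for every $p>1$, such that the system
\begin{equation}\label{counter}
\begin{aligned}
dw&=(1-w)\,dt+\eps w\,dx^1,\\
du&=-u\,dt+\eps\,(u\,dx^1+w\,dx^2+dx^3),\\
dz&=-z\,dt+\eps\tanh(z)\tanh(u)\,dx^4
\end{aligned}
\end{equation}
has no singleton pullback attractor for any $\eps>0$.
\end{theorem}
\begin{proof}
{\bf Step 1: the noise.} Let $(k_j)_{j\in\mathbb Z}$ be independent, with $\bP(k_j=k)$ proportional to $e^{-k^{1/4}}$ for $k\ge1$. Let $\chi:[0,1]\to[0,1]$ be Lipschitz, equal to $0$ on $[0,\frac16]\cup\{1\}$ and equal to $1$ on $[\frac13,\frac23]$. On the block $[j,j+1]$, write $k=k_j$, $n=\lceil e^{\sqrt k}\rceil$, $b=e^{k^{1/4}}$ and $\tau=t-j$. Put $x_t^1=k\chi(\tau)$. For $\tau\in[\frac13,\frac23]$, put
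\[
x_t^2=\frac{\sin6\pi n\tau}n,\qquad x^3_t=\frac{1-\cos6\pi n\tau}{6\pi n^2},\qquad x_t^4=\frac{b\,(1-\cos6\pi n\tau)}n,
\]
and let these three components vanish elsewhere. After a time shift that is uniform on $[0,1]$ and independent of $(k_j)$, the process $x$ is stationary and ergodic.

On a block, $x^1$ has total variation $O(k)$, and $x^2,x^3$ have total variation $O(1)$. The component $x^4$ has $p$-variation $O(bn^{1/p-1})$, which is bounded in $k$. This gives the moment bounds. Note that $\dot x^3=x^2$, and that $\dot x^4$ has the same sign as $x^2$. Since $\min x^1=0$, both $x^1$ and $x^2$ are functions of the increments of $x$.

{\bf Step 2: the instability.} The first two equations in \eqref{counter} have the stationary solution
\[
w_t^*=\int_{-\infty}^te^{-(t-t')+\eps(x^1_t-x^1_{t'})}dt',\qquad u_t^*=\eps w_t^*x_t^2,
\]
as one checks by differentiation. It is tempered, because $0<w^*_t\le e^{\eps x_t^1}$ and $k_j=o(|j|)$.

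The integrand $\eps\tanh(u^*)\dot x^4$ of $Y_T$ is nonnegative. On the middle third of a block, $w^*\ge e^{\eps k}/(6e)$, as one sees by integrating only over the first sixth of that block. Thus $\eps w^*\ge n$ there whenever $k\ge k_0(\eps)$. Such a block contributes to $Y_T$ at least
\[
6\pi\eps b\int_{1/3}^{2/3}|\sin6\pi n\tau|\,\tanh|\sin6\pi n\tau|\,d\tau=c\,\eps b,
\]
where $c>0$ is an absolute constant. Since $\E[b\mathbf 1_{k\ge k_0}]=\infty$, the law of large numbers gives $Y_T/T\to\infty$. Lemma \ref{obstruction} applies.
\end{proof}

For small $\eps$, system \eqref{counter} does have a pullback attractor, by \cite[Theorem 3.4]{DH}. Its diffusion coefficient is the sum of an affine map and a $C_b^\infty$ map. So the two singleton results of \cite{DH} cannot be merged for general noise, whereas Theorem \ref{attractor} covers such sums for fractional noise.

\begin{example}[Inverted pendulum]
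After normalizing the constants, the model of \cite[Example 3.13]{DH} is $d\vartheta=\bar\vartheta\,dt$ together with
\[
d\bar\vartheta=(-k\vartheta-2b\bar\vartheta+g_0\sin\vartheta)\,dt+\sigma_1\sin\vartheta\,dZ^1-\sigma_2\bar\vartheta\,dZ^2-\sigma_3\vartheta\,dZ^3+\sigma_4\,dZ^4 .
\]
Here $Z^i$ are independent fractional Brownian motions with indices $H^{(i)}>\frac12$, and $\lambda=\lambda_A-C_Ag_0$ is assumed positive. A singleton attractor is obtained in \cite{DH} for small noise when $\sigma_1=0$, when $\sigma_2=\sigma_3=0$, or when $\sigma_4=0$. For this system $\Sigma=2b$ and $C_g^2\le\sigma_1^2+\sigma_2^2+\sigma_3^2$. Theorem \ref{attractor} and \eqref{sigmafbm} give a singleton attractor with all four noises present, and with $\sigma_4$ arbitrary, provided that
\[
\lambda^2>C_A^2(\sigma_1^2+\sigma_2^2+\sigma_3^2)\sum_{i=1}^4c_{H^{(i)}}^2(4b+14\lambda)^{2-2H^{(i)}}.
\]
\end{example}

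\appendix
\section{Appendix}
\begin{lemma}[Adapted norm]\label{norm}
Assume $({\bf H}_1)$(a) and $({\bf H}_2)$. For all $\mu\in(0,\lambda_A)$ and $C'>C_A$, there is a norm $N$, smooth away from $0$, such that \eqref{structure} holds with $\mu-C'C_f$ in place of $\lambda$ and with any $G>C'C_g$.
\end{lemma}
\begin{proof}
For even $k$, define
\[
N_k(v):=\Big(k(\|A\|-\mu)\int_0^\infty e^{k\mu t}\|e^{At}v\|^kdt\Big)^{1/k}.
\]
This is a norm, and its $k$-th power is a polynomial. From $e^{-\|A\|t}\|v\|\le\|e^{At}v\|\le C_Ae^{-\lambda_At}\|v\|$ we get
\[
\|v\|\le N_k(v)\le C_A\Big(\frac{\|A\|-\mu}{\lambda_A-\mu}\Big)^{1/k}\|v\|\le C'\|v\|
\]
for large $k$. Take $N=N_k$. A shift of the integration variable gives $N(e^{At}v)\le e^{-\mu t}N(v)$ for $t\ge0$, so $DN(v)Av\le-\mu N(v)$. Finally,
\[
DN(v)Df(y)v\le N(Df(y)v)\le C'C_fN(v),\qquad N(Dg(y)[v]e)\le C'C_gN(v)\|e\|.\qedhere
\]
\end{proof}

\end{document}
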